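\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Strong--field and Hole--recoil Effects in the Coherent Optical Response of a Two--band Fermi Sea}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coherent response of a doped semiconductor to a pump pulse has been described by an effective Hamiltonian expanded in both the pump field and the interactions. For far--detuned pulses we obtain this Hamiltonian to all orders in both. The interactions are unchanged, and the inverse masses of the electron and the hole each decrease by $f(t)/m_r$. Here $m_r$ is the reduced mass and $f$ is the excitation probability of a two--level atom in the same pulse. We prove an error bound for the pump--probe response that is uniform in the sample size. Two results for the Fermi Edge Singularity follow. At $f=m_e/(m_e+m_h)$ the hole stops, and a system with mobile holes acquires a power--law edge. Conversely, a weak pump makes an immobile hole recoil. We find the resulting long--time signal in closed form, to all orders in the phase shift. It is more singular, by one power of frequency, than the known pump--induced change of the edge exponent.
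\end{abstract}

\tableofcontents

\section*{List of acronyms}
\begin{tabular}{ll}
FES & Fermi Edge Singularity\\
FS & Fermi sea\\
PP & Pump--probe\\
ND & Nozi\`eres--De Dominicis\\
{\em e--h}, {\em e--e} & Electron--hole, electron--electron
\end{tabular}

\section{Introduction and Scope}

An optical pulse tuned below the band gap changes the excitations of a semiconductor for as long as it lasts. In a doped sample this change acts on a FS, which has no gap and cannot follow it adiabatically. The effect is strongest at the FES, where the absorption of one photon is accompanied by many low--energy FS pairs.

The theory of this regime was reviewed by Perakis and Shahbazyan \cite{PS} (see also Ref.~\cite{prim}). They wrote the PP signal as the linear response of a pump--dressed semiconductor. Their effective Hamiltonian is of second order in the pump field, and its explicit form in the doped case is of lowest order in the interactions. They argued that a monochromatic pump raises the FES exponent by increasing the density of states. For short pulses they solved truncated coupled--cluster equations numerically, leaving the hole recoil out of the FS pair energies.

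Here we improve on this theory in three ways.
\begin{enumerate}
\item We remove both expansions. The dressed Hamiltonian and the PP response are given by Eqs.~(\ref{Heff}) and (\ref{chi}), and the error is bounded by Eq.~(\ref{bound}).
\item We show that a pump of one particular amplitude cancels the hole recoil, and we give the exponent of the FES that results.
\item For a hole that is immobile before the pump arrives, we obtain the PP signal analytically with the pump--induced recoil included, Eq.~(\ref{closed}). At long times the recoil outweighs the change of exponent, and it damps the polarization instead of enhancing it.
\end{enumerate}
The first result is rigorous. Its price is a stronger condition on the detuning than in Ref.~\cite{PS}: the detuning must be large compared with the Fermi energy $E_F$ as well as the Coulomb energy. The other two results use the ND solution \cite{ND} and are asymptotically exact in the same sense. We do not discuss the metal nanoparticles that are also treated in Ref.~\cite{PS}.

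Section~\ref{sec:earlier} describes related work. The formalism is set up in Section~\ref{sec:form} and applied to the FES in Section~\ref{sec:fes}. The longer derivations are in the appendices.

\section{Nonlinear Response and Recoil at the Fermi Edge}
\label{sec:earlier}

For an immobile hole and spinless electrons with s--wave phase shift $\delta$, the absorption at a frequency $\omega$ above threshold is \cite{ND}
\begin{equation}\label{nd}
A_0(\omega)\propto\omega^{-\beta},\qquad \beta=2\nu-\nu^2,\qquad \nu=\delta/\pi .
\end{equation}
Porras {\em et al.} \cite{porras} obtained the nonlinear susceptibilities of one localized hole level by bosonization. Lindoy {\em et al.} \cite{lindoy} and Wang \cite{wang} computed two--dimensional spectra of a static impurity. The Rabi--driven heavy impurity was studied theoretically by Adlong {\em et al.} \cite{adlong} and experimentally by Rautenberg {\em et al.} \cite{raut}. In these models the light cannot move the scatterer. In a semiconductor it can, because the pump may create a hole at one site and remove the hole at another.

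Recoil cuts off the power law (\ref{nd}) in two and three dimensions \cite{gavoret,pimenov}. Chen {\em et al.} \cite{chen} described it by a gap in the electron dispersion. Ramos Rodr\'iguez {\em et al.} \cite{ramos} showed that this description is exact to first order in the inverse mass, and evaluated the linear response numerically. Equation~(\ref{P2}) below is their observation in two dimensions. What we add is the analytic evaluation of that term and its role in the PP signal.

Light--dressed bands go back to Galitskii {\em et al.} \cite{gge}, and Schmitt--Rink {\em et al.} \cite{sch} included the interactions at the mean--field level. Combescot \cite{comb} showed that the exciton Stark shift at large detuning is that of a two--level atom. For cold atoms, Liu {\em et al.} \cite{lwz} noted that a Rabi coupling tunes the band mass ratio, and Lepori {\em et al.} \cite{lepori} used the invariance of the Hubbard interaction under such a coupling. In the {\em e--h} language this invariance is Yang's pairing symmetry \cite{yang}. Our error estimate combines the integration by parts of Burgarth {\em et al.} \cite{burg} with a Lieb--Robinson bound, in the spirit of Abanin {\em et al.} \cite{abanin}.

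\section{Response at Arbitrary Pump Intensity: Formalism}
\label{sec:form}

\subsection{Basic equations}

We use the spinless two--band model of Ref.~\cite{PS} in two dimensions, in the rotating frame and with $\hbar=1$:
\begin{align}
H&=\sum_{\bf k}(\varepsilon^c_{\bf k}+\Omega)a^\dagger_{\bf k}a_{\bf k}
+\sum_{\bf k}\varepsilon^v_{\bf k}b^\dagger_{-\bf k}b_{-\bf k}+V_{ee}+V_{hh}+V_{eh},\\
H_p(t)&=-\lambda(t)U^\dagger-\lambda^*(t)U,\qquad
U^\dagger=\sum_{\bf k}a^\dagger_{\bf k}b^\dagger_{-\bf k}.
\end{align}
Here $\Omega$ is the band gap minus the pump frequency $\omega_p$, and $\lambda(t)$ is the pump envelope times the dipole moment. We first place the model on a periodic square lattice of $N_s$ sites. The hopping amplitudes and the potential $v({\bf x})$ have a finite range $r_0$, and their magnitudes are at most $E_c$. The polarization in the probe direction is the convolution of the weak probe field with
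\begin{equation}
\chi(t,t')=\frac{i}{N_s}\langle0|[U(t),U^\dagger(t')]|0\rangle,\qquad t\ge t' .
\end{equation}
The operators evolve with $H+H_p$ from an initial time $t_0$, and $|0\rangle$ is any state without holes, for example the ground state of the doped sample.

In terms of the charge density $\rho_{\bf x}=a^\dagger_{\bf x}a_{\bf x}-b^\dagger_{\bf x}b_{\bf x}$, the interactions are
\begin{equation}
V_{ee}+V_{hh}+V_{eh}=W-\tfrac12v(0)(N_e+N_h),\qquad
W=\tfrac12\sum_{\bf xy}v({\bf x-y})\rho_{\bf x}\rho_{\bf y}.
\end{equation}
We introduce the pseudospins $J^+_{\bf k}=a^\dagger_{\bf k}b^\dagger_{-\bf k}$ and
$J^z_{\bf k}=\frac12(a^\dagger_{\bf k}a_{\bf k}+b^\dagger_{-\bf k}b_{-\bf k}-1)$, with $J^z=\sum_{\bf k}J^z_{\bf k}$. Up to a constant and a multiple of the conserved charge,
\begin{align}
H+H_p&=\left[\Delta J^z-\lambda U^\dagger-\lambda^*U\right]+\sum_{\bf k}e_{\bf k}J^z_{\bf k}+I,\label{split}\\
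I&=\tfrac12\sum_{\bf k}(\varepsilon^c_{\bf k}-\varepsilon^v_{\bf k})
(a^\dagger_{\bf k}a_{\bf k}-b^\dagger_{-\bf k}b_{-\bf k})+W,
\end{align}
where $\Delta=\Omega-v(0)$ and $e_{\bf k}=\varepsilon^c_{\bf k}+\varepsilon^v_{\bf k}$.

The operator $U^\dagger=\sum_{\bf x}a^\dagger_{\bf x}b^\dagger_{\bf x}$ changes neither $\rho_{\bf x}$ nor $a^\dagger_{\bf k}a_{\bf k}-b^\dagger_{-\bf k}b_{-\bf k}$. Hence $I$, which contains all the interactions, commutes with the SU(2) generators $U$, $U^\dagger$ and $J^z$.

\subsection{Effective Hamiltonian and Transition Operator}

The bracket in Eq.~(\ref{split}) rotates all pseudospins together. The rotation ${\cal G}(t)$ is fixed by the two--level equations
\begin{equation}\label{tls}
i\dot u=-\tfrac12\Delta u-\lambda^*w,\qquad i\dot w=\tfrac12\Delta w-\lambda u,
\end{equation}
with $u(t_0)=1$ and $w(t_0)=0$. It sends $|\!\downarrow\rangle$ to $u|\!\downarrow\rangle+w|\!\uparrow\rangle$, and $|\!\uparrow\rangle$ to $u^*|\!\uparrow\rangle-w^*|\!\downarrow\rangle$. With $f=|w|^2$ this gives
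\begin{align}
{\cal G}^\dagger J^z_{\bf k}{\cal G}&=(1-2f)J^z_{\bf k}+(uwJ^+_{\bf k}+{\rm H.c.}),\\
{\cal G}^\dagger U{\cal G}&=u^{*2}U-w^2U^\dagger-2u^*wJ^z .\label{rot}
\end{align}
In the frame of this rotation the Hamiltonian is exactly $\tilde H(t)+\dot S(t)$, up to a c--number, where
\begin{align}
\tilde H(t)&=\sum_{\bf k}[\varepsilon^c_{\bf k}-f(t)e_{\bf k}]a^\dagger_{\bf k}a_{\bf k}
+\sum_{\bf k}[\varepsilon^v_{\bf k}-f(t)e_{\bf k}]b^\dagger_{-\bf k}b_{-\bf k}+W,\label{Heff}\\
S(t)&=\int_{t_0}^tds\,u(s)w(s)\sum_{\bf k}e_{\bf k}J^+_{\bf k}+{\rm H.c.}
\end{align}
The Hamiltonian $\tilde H$ conserves the number of holes. It describes a semiconductor with the bare interactions and the masses
\begin{equation}\label{masses}
\frac1{m_e(t)}=\frac1{m_e}-\frac{f(t)}{m_r},\qquad
\frac1{m_h(t)}=\frac1{m_h}-\frac{f(t)}{m_r},
\end{equation}
where $m_r^{-1}=m_e^{-1}+m_h^{-1}$.

\subsection{Pump--Probe Response and Range of Validity}

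Suppose first that $\dot S$ is dropped. Let ${\cal K}(t,t')$ be the propagator of $\tilde H$, let $|\Phi_0(t)\rangle={\cal K}(t,t_0)|0\rangle$, and define
\begin{equation}
G(t,t')=N_s^{-1}\langle\Phi_0(t)|U{\cal K}(t,t')U^\dagger|\Phi_0(t')\rangle .
\end{equation}
We insert Eq.~(\ref{rot}) into $\chi$. Since $J^z$ is conserved and $|0\rangle$ has no holes, only the commutators of $U$ with $U^\dagger$ contribute. Using $U|\Phi_0\rangle=0$, we find
\begin{equation}\label{chi}
\tilde\chi(t,t')=i\left[u^{*}(t)^2u(t')^2\,G(t,t')-w(t)^2w^{*}(t')^2\,G^*(t,t')\right].
\end{equation}

The neglected term is controlled by the number
\begin{equation}
\epsilon=E_c\max_{t_0\le t\le t_0+T}\left|\int_{t_0}^tds\,u(s)w(s)\right| ,
\end{equation}
which is computed from Eq.~(\ref{tls}) alone. Appendix A proves the following statement.

{\em Let $\lambda(t)$ be continuous, with $\epsilon<1$. For every lattice size and all $t_0\le t'\le t\le t_0+T$,}
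\begin{equation}\label{bound}
|\chi(t,t')-\tilde\chi(t,t')|\le C\epsilon\left[1+E_cT+\ln(1/\epsilon)\right]^7,
\end{equation}
{\em where $C$ depends only on $r_0$.}

Neither a weak pump nor a weak interaction is required. For a real envelope below resonance, we write
\begin{equation}
R=\sqrt{\Delta^2+4\lambda^2},\qquad \tan\theta=2\lambda/\Delta,
\end{equation}
and let $\Delta$ grow at fixed $T$ and fixed smooth $\theta(t)$, with $\theta(t_0)=0$. The adiabatic solution of Eq.~(\ref{tls}) is
\begin{equation}\label{adiab}
(u,w)=\left(\cos\tfrac\theta2,\ \sin\tfrac\theta2\right)
\exp\left(\frac i2\int_{t_0}^tR\,ds\right)+O(1/\Delta).
\end{equation}
Then $uw$ oscillates at the frequency $R$, so $\epsilon=O(1/\Delta)$ for any ratio $\lambda/\Delta$, and $f=\sin^2(\theta/2)$. The bound also covers a short resonant $2\pi$ pulse of duration $t_p$, for which $\epsilon\le E_ct_p/2$.

The lattice bound calls for a detuning larger than the bandwidth. Appendix B removes this condition for smooth interactions. It shows that $\chi-\tilde\chi\to0$ as $\Delta\to\infty$ also for parabolic bands of unlimited width, in a sample of fixed size.

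For $\lambda\ll\Delta$, Eqs.~(\ref{Heff}) and (\ref{adiab}) shift each band by $\lambda^2/\Delta-\lambda^2e_{\bf k}/\Delta^2$. This agrees with the self--energy $\lambda^2/(\Delta+e_{\bf k})$ of Ref.~\cite{PS}. The corrections to the potentials, estimated there to be small at large detuning, are now seen to vanish in this limit at every order.

\section{Coherent Dynamics of the Fermi Edge Singularity}
\label{sec:fes}

\subsection{Strong Monochromatic Excitation}

Let $\varepsilon^v_{\bf k}=\gamma\varepsilon^c_{\bf k}$ with $\gamma=m_e/m_h<1$, as for parabolic or nearest--neighbor bands. Perakis and Shahbazyan remarked that the pump reduces the hole recoil. Equation~(\ref{Heff}) shows that the whole valence band becomes flat when
\begin{equation}\label{magic}
f=\frac{\gamma}{1+\gamma},\qquad\mbox{that is,}\qquad
\frac\lambda\Delta=\frac{\sqrt\gamma}{1-\gamma}.
\end{equation}
The position of the hole is then conserved by $\tilde H$, whatever the interactions are. The conduction band becomes $(1-\gamma)\varepsilon^c_{\bf k}$.

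For an on--site potential $v(0)=V$ the problem is now solvable. Spinless electrons do not interact with each other, so the FS remains an eigenstate of $\tilde H(t)$ while the pump is raised to the value (\ref{magic}). On the plateau, $G$ is the correlation function of the ND model, up to a constant energy shift. We write $G=\int dE\,A(E)e^{-iE(t-t')}$. Equations~(\ref{chi}) and (\ref{adiab}) give the absorption at the probe frequency $\omega_s$:
\begin{equation}\label{doublet}
\alpha(\omega_s)\propto\frac{A(\omega_s-\omega_p-R)-\gamma^2A(\omega_p-\omega_s-R)}{(1+\gamma)^2},
\qquad R=\Delta\,\frac{1+\gamma}{1-\gamma}.
\end{equation}

A static hole in the bare band has $\cot\delta=(1/V+{\rm Re}\,F)/\pi{\cal N}$, where $F$ is the local Green function and ${\cal N}$ the density of states, both at $E_F$. Scaling the band by $1-\gamma$ is equivalent to replacing $V$ by $V/(1-\gamma)$. Therefore $A$ has the power law (\ref{nd}), with the phase shift $\delta_*$ given by
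\begin{equation}
\cot\delta_*=\cot\delta-\frac{\gamma}{\pi V{\cal N}} .
\end{equation}

The pump thus produces a FES in a system where recoil had removed it. The second term of Eq.~(\ref{doublet}) is a mirror image of this edge with negative absorption, the many--body form of Mollow's gain line \cite{mollow}. By Eq.~(\ref{bound}), the spectrum (\ref{doublet}) holds at any prescribed frequency resolution once $\Delta$ is large enough.

At finite detuning, the one--particle dressed band retains a dispersion $\gamma(\varepsilon^c_{\bf k})^2/R$. We therefore estimate that the recoil energy is reduced by a factor of order $E_F/R$. For $\gamma=0.15$, the condition (\ref{magic}) requires $\lambda=0.46\Delta$. This is $1.6$ times the intensity obtained by extrapolating the second--order Hamiltonian.

\subsection{Pump--induced Recoil of an Immobile Hole}
\label{sec:recoil}

We now take $m_h=\infty$. By Eq.~(\ref{masses}), the pump changes the inverse hole mass by exactly as much as the inverse electron mass. The recoil is therefore of the same order as the change in the density of states, and the two must be kept together.

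As in Ref.~\cite{PS}, we describe the dressed system at zero temperature by a parabolic band $\varepsilon_k=k^2/2m_e$ and an s--wave {\em e--h} potential, without {\em e--e} scattering. We take $0<\delta<\pi/2$. In the frame of the hole \cite{llp}, at zero total momentum,
\begin{equation}\label{Hllp}
\tilde H(t)=H_0-f(t)\left(K+\frac{{\bf P}^2}{2m_e}\right),\qquad H_0=K-V\psi^\dagger\psi .
\end{equation}
Here $K$ is the electron kinetic energy measured from that of the undisturbed FS, and ${\bf P}$ is the total electron momentum. The operator $\psi=\sum_{\bf k}\phi_ka_{\bf k}$ has a smooth real cutoff $\phi_k$. A probe at time $\tau$ creates the state $\psi^\dagger|0\rangle$. Without the pump, $G_0(t-\tau)=\langle0|\psi e^{-iH_0(t-\tau)}\psi^\dagger|0\rangle$.

We expand to first order in $\kappa=E_F\int_\tau^t f\,ds$, while keeping the factors $u$ and $w$ of Eq.~(\ref{chi}) in full. Then
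\begin{align}
\frac{G(t,\tau)}{G_0(t-\tau)}&=1+i\int_\tau^tds\,f(s)\,\av{K+{\bf P}^2/2m_e},\label{first}\\
\av{O}&=\frac{\langle0|\psi\,e^{-iH_0(t-s)}O\,e^{-iH_0(s-\tau)}\psi^\dagger|0\rangle}{G_0(t-\tau)} .
\end{align}

In partial waves, $P_\pm=P_x\pm iP_y=\sum_{k,l}k\,a^\dagger_{k,l\pm1}a_{k,l}$ and ${\bf P}^2=P_+P_-$. All channels with $l\ne0$ remain in their ground state. Hence $P_-$ can only move an s--wave electron with $k>k_F$ into the channel $l=-1$, or fill an s--wave vacancy with $k<k_F$ from the channel $l=1$. The operator $P_+$ must undo the same move. It follows that
\begin{equation}\label{P2}
\av{{\bf P}^2/2m_e}=\av{K+2K_<},\qquad K_<=\sum_{k<k_F}\varepsilon_k\,a_{\bf k}a^\dagger_{\bf k}.
\end{equation}

We need both averages when the time
\begin{equation}
t_*=\frac{(t-s)(s-\tau)}{t-\tau}
\end{equation}
is long compared with $1/E_F$. The first obeys $\av{K}=i\partial_t\ln G_0+V\av{\psi^\dagger\psi}$. In this sum, $i\partial_t\ln G_0$ tends to the threshold energy $E_{\rm th}$. By Eq.~(\ref{four}) of Appendix C, $\av{\psi^\dagger\psi}$ tends to its equilibrium value $-\partial E_{\rm th}/\partial V$. Thus $\av K$ tends to the real constant
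\begin{equation}
K_{\rm th}=E_{\rm th}-V\,\partial E_{\rm th}/\partial V .
\end{equation}

The second average does not converge. Appendix C shows that
\begin{align}
\av{K_<}&=\sigma E_F\ln(iE_*t_*)+o(1),\qquad \sigma=\frac{\sin^2\delta}{\pi^2},\label{Kless}\\
E_*&=E_0\exp\left[-\Psi(2-\nu)-(1-\nu)\Psi'(2-\nu)\right].
\end{align}
Here $\Psi$ is the digamma function, and $E_0$ is given by the equilibrium integral (\ref{E0}). Combining these results, we obtain
\begin{equation}\label{closed}
\frac{G(t,\tau)}{G_0(t-\tau)}=1+2i\int_\tau^tds\,f(s)
\left[K_{\rm th}+\sigma E_F\ln\frac{iE_*(t-s)(s-\tau)}{t-\tau}\right].
\end{equation}
The terms omitted from the bracket vanish as $E_Ft_*\to\infty$.

The logarithm counts FS pairs. Their number grows as $\sigma\ln(E_Ft_*)$, with the dependence on $\delta$ familiar from charge counting statistics \cite{lll}. Most of them carry very little energy, so $\av K$ stays finite. Each one, however, gives the hole a momentum of order $k_F$, and the Stark shift of the hole depends on its momentum.

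\subsection{Results for Monochromatic and Short--pulse Excitation}

For constant $f$, we set $T=t-\tau$ and use $\int_0^Tds\,\ln[s(T-s)/T]=T(\ln T-2)$. Equation~(\ref{closed}) becomes
\begin{equation}\label{cw}
G/G_0=1+2ifT\left\{K_{\rm th}+\sigma E_F[\ln(iE_*T)-2]\right\}.
\end{equation}
This holds for $E_FT\gg1$, as long as the correction is small. The imaginary part of the logarithm reduces the amplitude:
\begin{equation}\label{damp}
|G/G_0|=1-\Gamma_pT,\qquad \Gamma_p=\frac{fE_F}{\pi}\sin^2\delta .
\end{equation}

The spectrum follows from $G_0\propto(iT)^{\beta-1}e^{-iE_{\rm th}T}$. The transform of $(iT)^\beta$ is $\omega^{-\beta-1}/\Gamma(-\beta)$, and differentiating in $\beta$ gives that of $(iT)^\beta\ln(iT)$. The change of the spectrum just above threshold is then
\begin{equation}\label{spec}
A-A_0=2f\left\{K_{\rm th}+\sigma E_F\left[\ln\frac{E_*}\omega+\Psi(-\beta)-2\right]\right\}\frac{dA_0}{d\omega}.
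\end{equation}
Its leading term is $\omega^{-\beta-1}\ln\omega$. A shift of the edge gives only $\omega^{-\beta-1}$, and a change of the exponent gives only $\omega^{-\beta}\ln\omega$. No shifted power law can reproduce Eq.~(\ref{spec}).

The difference matters for the parameters of Ref.~\cite{PS}, namely $\tan\delta=0.4\pi$ and a dephasing time of $10/E_F$. A relative increase $f$ in the density of states raises $\beta$ by $0.22f$, which enhances $|G|$ at that time by about $0.5f$. The term (\ref{damp}) reduces it by $1.9f$.

Next consider an off--resonant pulse centered at $s=0$ and a negative delay $\tau$. Let $|\tau|$ and $t$ be long compared with both $t_p$ and $1/E_F$. Relative to its value $\chi_0$ without the pump, the response is
\begin{equation}\label{pulse}
\frac{\tilde\chi(t,\tau)}{\chi_0(t-\tau)}=e^{-i\Theta}
\left\{1-\pi\sigma\kappa+2i\kappa\left[\frac{K_{\rm th}}{E_F}+\sigma\ln\frac{E_*|\tau|t}{|\tau|+t}\right]\right\},
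\end{equation}
where $\Theta=\int(R-\Delta)\,ds$. The pulse shape enters only through $\Theta$ and $\kappa$.

The factor $e^{-i\Theta}$ is the rigid band shift model of Ref.~\cite{PS}. The terms in $\sigma$ come from the gapless FS pairs and are absent for an isolated bound state. For $t\gg|\tau|$, the phase of the polarization drifts as $2\sigma\kappa\ln|\tau|$, while its amplitude drops by the fraction $\pi\sigma\kappa$. The ratio of the drop to the logarithmic slope is $\pi/2$, independent of the material and of the pulse.

\subsection{Pulses of Larger Area or Smaller Detuning}

The form of the delay dependence can be found without expanding in $\kappa$. Consider any dressed Hamiltonian that equals $H_0$ outside the pulse and has modified dispersions during it. This includes the dressed bands of Ref.~\cite{PS} at finite detuning. We sort the amplitude by the net displacement ${\bf r}$ of the hole. On long time scales the FS then experiences three sudden changes: the hole appears, moves by ${\bf r}$, and disappears.

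Here we rely on the conformal description of such changes \cite{yy,al}. A change of the Fermi--level scattering matrix from $\mathsf S$ to $\mathsf S'$ acts at long times as a primary operator. Its dimension is $\frac12\sum_j(\vartheta_j/\pi)^2$, where $e^{2i\vartheta_j}$ are the eigenvalues of $\mathsf S'\mathsf S^{-1}$ and $|\vartheta_j|\le\pi/2$.

In our case $\mathsf S_{\bf r}=1+(e^{2i\delta}-1)|{\bf r}\rangle\langle{\bf r}|$, and the s--waves centered at the two positions have the overlap $J_0(k_Fr)$. On their span, $\mathsf S_{\bf r}\mathsf S_{\bf 0}^{-1}$ has unit determinant and trace $2-4(1-J_0^2)\sin^2\delta$. The displacement therefore has the dimension known from quantum diffusion in metals \cite{yy},
\begin{equation}
h(r)=\frac1{\pi^2}\arcsin^2\!\left[\sin\delta\,\sqrt{1-J_0^2(k_Fr)}\right].
\end{equation}
The other two operators have equal dimensions, so the three--point function divided by $G_0$ is proportional to $t_*^{-h}$. Thus
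\begin{equation}\label{cft}
\frac G{G_0}\simeq\int d^2r\,c(r)\left(\frac{iE_F|\tau|t}{|\tau|+t}\right)^{-h(r)} .
\end{equation}

The amplitudes $c(r)$ depend on the pulse, and we have not calculated them in general. For Eq.~(\ref{Hllp}) at small $\kappa$, the part that moves the hole is $-i\kappa k_F^{-2}\nabla^2\delta^{(2)}({\bf r})$. Since $h\simeq\sigma k_F^2r^2/2$ at small $r$, Eq.~(\ref{cft}) then gives $2i\kappa\sigma\ln(iE_Ft_*)$. This confirms the logarithm in Eq.~(\ref{pulse}) by a second method.

\section{Conclusions}

The optical field generates a symmetry of the density--density interaction. For this reason a far--detuned pump of any strength changes only the masses, the gap and the transition amplitudes of a two--band semiconductor. We proved this for the full PP response.

For the FES, the most important of these changes is that of the hole mass. A strong pump can stop a mobile hole and restore the power--law edge. A weak pump sets an immobile hole in motion, and the PP signal then measures the number of FS pairs that accompany it.

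These results concern translationally invariant two--band systems. Holes pinned by disorder, two--photon absorption and spin degeneracy are not included. The lineshape within a recoil energy of the threshold remains an open problem.

\appendix

\section{APPENDIX A}

Here we prove Eq.~(\ref{bound}), in units where $E_c=1$. The constants $C$ and $c$ depend only on $r_0$.

Since $|u|,|w|\le1$, both $H_I=\tilde H+\dot S$ and $\tilde H$ are sums of even terms of range $r_0$ and norm at most $C$. The terms of $S$ have norm at most $C\epsilon$. By Eq.~(\ref{rot}), $\chi$ is the average over ${\bf x}$ of $i\sum_{\bf y}\langle[A_{\bf x}(t),B_{\bf y}(t')]\rangle$. Here $A_{\bf x}$ and $B_{\bf y}$ are even on--site operators of unit norm, evolved with $H_I$. The same expression evolved with $\tilde H$ is $\tilde\chi$.

We use the Lieb--Robinson bound for time--dependent fermionic interactions, Theorem 3.1 of Ref.~\cite{nsy}. For either Hamiltonian, or for any subset of its terms, it gives
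\begin{equation}\label{LR}
\|[A_{\bf x}(t),B(s)]\|\le C\|B\|\,e^{c|t-s|-d}
\end{equation}
whenever $B$ has range at most $r_0$ and is supported at a distance $d$ from ${\bf x}$.

Choose $\ell=C_1[1+T+\ln(1/\epsilon)]$. By Eq.~(\ref{LR}), the sites with $|{\bf x-y}|>\ell$ contribute at most $C\ell e^{cT-\ell}$ to either response. Now replace the Hamiltonian by its terms within a distance $\ell$ of ${\bf x}$. We apply Duhamel's formula and Eq.~(\ref{LR}) to the at most $C\ell$ terms that cross the boundary. This shows that $A_{\bf x}(t)$ changes by at most $CT\ell e^{cT-\ell}$. Both errors are below $\epsilon$ for a suitable $C_1(r_0)$.

Inside this region, $\|H_I\|$ and $\|\tilde H\|$ are at most $C\ell^2$, and $\|S\|\le C\epsilon\ell^2$. Let ${\cal U}$ and ${\cal K}$ be the truncated propagators of $H_I$ and $\tilde H$. Then
\begin{equation}
\frac d{ds}\left[{\cal K}^\dagger(1+iS)\,{\cal U}\right]={\cal K}^\dagger(SH_I-\tilde HS)\,{\cal U}.
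\end{equation}
Integrating from $t_0$, where $S=0$, we get
\begin{equation}
\|{\cal U}-{\cal K}\|\le C\epsilon\ell^2(1+T\ell^2)\le C\epsilon\ell^5 .
\end{equation}
The two evolutions of $A_{\bf x}$ therefore differ by at most $C\epsilon\ell^5$, and so do those of $B_{\bf y}$. At most $C\ell^2$ sites ${\bf y}$ remain in the sum, which gives Eq.~(\ref{bound}).

\section{APPENDIX B}

Here we treat parabolic bands in a periodic box of fixed size. The potential has Fourier components only for $q\le q_c$, and the probe couples to a fixed finite set of momenta. The initial state is fixed and has a finite number of electrons and no holes. A momentum cutoff defines the operators, and it may grow with $\Delta$ arbitrarily fast. The smooth profile $\theta(t)$, with $|\theta|<\pi/2$ and $\theta(t_0)=0$, is fixed on a finite interval. Constants are independent of $\Delta$ and of the cutoff.

We pass to the interaction picture of the complete one--body Hamiltonian. Let $R_{\bf k}$ and $\theta_{\bf k}$ be $R$ and $\theta$ with $\Delta$ replaced by $\Delta+e_{\bf k}$, at the same $\lambda$. The angle $\theta_{\bf k}$ and its first two time derivatives are at most $C\Delta/(\Delta+e_{\bf k})$. One integration by parts then shows that each pseudospin propagator differs from its adiabatic form by at most $C\Delta/(\Delta+e_{\bf k})^2$.

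The squares of these errors sum to $O(1/\Delta)$. On $N$--particle states, a normal--ordered bilinear operator is bounded by $C(N+2)$ times the $\ell^2$ norm of its coefficients. The errors are therefore negligible on states of bounded particle number.

In the adiabatic form, $\rho_{\bf q}(t)=d_{\bf q}+B^\dagger_{\bf q}+B_{-\bf q}$. The operator $d_{\bf q}$ scatters electrons and holes with amplitudes $\pm\cos\frac12(\theta_{\bf k+q}-\theta_{\bf k})$. The operator $B^\dagger_{\bf q}$ creates a pair with amplitude $s_{\bf k}=\sin\frac12(\theta_{\bf k}-\theta_{\bf k+q})$, where
\begin{equation}
|s_{\bf k}|,\ |\dot s_{\bf k}|\le C\,\frac{\Delta\,(k+q_c)}{(\Delta+e_{\bf k})^2}.
\end{equation}
The right--hand side tends to zero for each ${\bf k}$, and in two dimensions the sum of its squares stays bounded. Hence $W(t)$ is uniformly bounded on states of bounded particle number.

Each amplitude also carries the phase set by the quasiparticle energies $\frac12[R_{\bf k}\pm(\varepsilon^c_{\bf k}-\varepsilon^v_{\bf k})]$. These energies are at least $\Delta/2$. For fixed ${\bf k}$ they equal $R/2$ plus the band energies of Eq.~(\ref{Heff}), up to $o(1)$.

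Now apply $W(t)$ to a fixed plane--wave Slater determinant $|n\rangle$. The term $BB^\dagger$ gives $\sum_{\bf k}s_{\bf k}^2|n\rangle+o(1)$, and the other terms containing $B$ tend to zero. The term $dd$ tends to $\tilde W(t)|n\rangle$, where $\tilde W$ is $W$ in the interaction picture of $\tilde H$. Thus
\begin{equation}
W(t)|n\rangle=[\tilde W(t)+c_0(t)]|n\rangle+|\zeta(t)\rangle+o(1).
\end{equation}
The bounded real number $c_0$ is independent of $n$, and we subtract it from $W$.

The vector $\zeta$ contains one or two additional pairs. Its components oscillate at frequencies of at least $\Delta-C$, whose time derivatives are at most $C\Delta$. Integration by parts gives $\|Z(t)\|=O(1/\Delta)$ for $Z=\int_{t_0}^t\zeta\,ds$. For the exact solution $\Xi(t)$ we then have
\begin{equation}
\int_{t_0}^t\langle\zeta|\Xi\rangle\,ds=\langle Z|\Xi\rangle+i\int_{t_0}^t\langle WZ|\Xi\rangle\,ds\ \longrightarrow\ 0 .
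\end{equation}

The functions $\langle n|\Xi(t)\rangle$ have bounded derivatives. Every sequence $\Delta\to\infty$ therefore has a subsequence along which $\Xi(t)$ converges weakly. By the last two equations, the limit solves the Schr\"odinger equation with $\tilde W$. This solution is unique, because $\tilde W$ conserves the particle numbers and is bounded in each sector. It has unit norm, so $\Xi$ converges in norm.

The propagators and their adjoints thus converge strongly. The transition operator is a finite sum of pseudospins. Up to $o(1)$, each of them undergoes the rotation (\ref{rot}) followed by the free evolution of $\tilde H$. Hence $\chi-\tilde\chi\to0$.

\section{APPENDIX C}

Here we derive Eq.~(\ref{Kless}). We measure one--particle energies from the Fermi level, $\xi_k=\varepsilon_k-E_F$. Let ${\cal N}(\xi)$ and ${\cal N}_V(\xi)$ be the spectral densities of $\psi$ without and with the hole, and let $F(\xi)$ be its free Green function. From ${\cal N}_V={\cal N}/|1+VF|^2$ and $\sin\delta=\pi V{\cal N}/|1+VF|$ we have
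\begin{equation}
V^2{\cal N}(0){\cal N}_V(0)=\sigma .
\end{equation}

\subsection*{Reduction to the transient Green function}

The equation of motion is $i\dot a_{\bf k}=\xi_ka_{\bf k}-V\phi_k\psi$. We integrate it back to $\tau$ for $a^\dagger_{\bf k}(s)$, and forward to $t$ for $a_{\bf k}(s)$. The end--point terms vanish, because $a^\dagger_{\bf k}\psi^\dagger|0\rangle=0$ for $k<k_F$. This gives the exact relation
\begin{align}
\av{K_<}&=-V^2\int_\tau^sdt_1\int_s^tdt_2\,D(t_2-t_1)\,\av{\psi(t_2)\psi^\dagger(t_1)},\label{exact}\\
D(x)&=\int_{-E_F}^0d\xi\,(E_F+\xi)\,{\cal N}(\xi)\,e^{i\xi x}.
\end{align}

Let $\varphi(t_2,t_1)$ be the normalized time--ordered average of $\psi(t_2)\psi^\dagger(t_1)$ when the potential acts between $\tau$ and $t$. Wick's theorem gives
\begin{equation}\label{wick}
\av{\psi(t_2)\psi^\dagger(t_1)}=\varphi(t_2,t_1)-\frac{\varphi(t_2,\tau)\varphi(t,t_1)}{\varphi(t,\tau)} .
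\end{equation}
The ND solution \cite{ND}, valid for times much farther than $1/E_F$ from both ends, is
\begin{equation}
\varphi(t_2,t_1)\simeq\varphi_{\rm eq}(t_2-t_1)\,e^{\nu(z_2-z_1)},\qquad z_j=\ln\frac{t_j-\tau}{t-t_j}.
\end{equation}
Here $\varphi_{\rm eq}(x)=\int_0^\infty d\xi\,{\cal N}_V(\xi)e^{-i\xi x}$ for $x>0$, which tends to ${\cal N}_V(0)/ix$. When an argument reaches an end point, the vanishing time difference in $z_j$ is replaced by a cutoff.

The cutoff factors cancel in Eq.~(\ref{wick}). With $y=z_2-z_1$, the identity
\begin{equation}
\frac1{t_2-t_1}-\frac{t-\tau}{(t_2-\tau)(t-t_1)}=\frac{e^{-y}}{t_2-t_1}
\end{equation}
then gives
\begin{equation}\label{four}
\av{\psi(t_2)\psi^\dagger(t_1)}\simeq\varphi_{\rm eq}(t_2-t_1)\,e^{-(1-\nu)y}.
\end{equation}
For $t_2-t_1\lesssim1/E_F$ the second term of Eq.~(\ref{wick}) is $O(1/t_*)$, so Eq.~(\ref{four}) holds there too.

\subsection*{Evaluation of the integrals}

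The equilibrium part of the integrand of Eq.~(\ref{exact}) is
\begin{align}
-V^2D(x)\varphi_{\rm eq}(x)&=-\int_0^\infty d\omega\,{\cal J}(\omega)e^{-i\omega x},\\
{\cal J}(\omega)&=V^2\int_{-\min(\omega,E_F)}^0d\xi\,(E_F+\xi)\,{\cal N}(\xi)\,{\cal N}_V(\xi+\omega).
\end{align}
Since ${\cal J}\simeq\sigma E_F\omega$ at small $\omega$, this function tends to $\sigma E_F/x^2$ at long times. We define the positive energy $E_0$ by
\begin{equation}\label{E0}
\int_{\omega_0}^\infty\frac{{\cal J}(\omega)}{\omega^2}\,d\omega=\sigma E_F\ln\frac{E_0}{\omega_0}+o(1),\qquad\omega_0\to0 .
\end{equation}

We split Eq.~(\ref{exact}) with the weights $e^{-y/\eta}$ and $1-e^{-y/\eta}$, where $1/E_Ft_*\ll\eta\ll1$. In the first part both times are close to $s$. There $y\simeq x/t_*$ with $x=t_2-t_1$, the exponential in Eq.~(\ref{four}) can be set to one, and the measure is $x\,dx$. This part equals
\begin{equation}\label{part1}
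\int_0^\infty\frac{{\cal J}(\omega)\,d\omega}{(\omega-i/\eta t_*)^2}=\sigma E_F\left[\ln(iE_0\eta t_*)-1\right]+o(1).
\end{equation}

In the second part short separations are suppressed, so the long--time form applies. We use
\begin{equation}
\frac{dt_1dt_2}{(t_2-t_1)^2}=\frac{dz_1dz_2}{4\sinh^2(y/2)},\qquad
\frac1{4\sinh^2(y/2)}=\sum_{n\ge1}ne^{-ny}.
\end{equation}
The condition $t_1<s<t_2$ gives the measure $y\,dy$. The integrand decays as $ye^{-(2-\nu)y}$, so the end regions, where the ND solution fails, do not contribute in the limit. This part equals $\sigma E_F$ times
\begin{multline}\label{part2}
\sum_{n\ge1}\left[\frac n{(n+1-\nu)^2}-\frac n{(n+1-\nu+1/\eta)^2}\right]\\
=1-\ln\eta-\Psi(2-\nu)-(1-\nu)\Psi'(2-\nu)+o(1).
\end{multline}
The parameter $\eta$ cancels between Eqs.~(\ref{part1}) and (\ref{part2}), and the sum of the two parts is Eq.~(\ref{Kless}).

\subsection*{Particle--number check}

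With the weight $\varepsilon_k$ replaced by one, this calculation gives the number $N_<$ of vacancies in the FS. The number $N_>$ of electrons above $E_F$ follows by interchanging $\psi(t_2)$ and $\psi^\dagger(t_1)$ with their adjoints, which reverses the sign of $1-\nu$. The end--point terms then decay as $(E_Ft_*)^{-\nu}$.

By the reflection formulas for $\Psi$ and $\Psi'$, the digamma terms contribute $1-\nu+\sin(2\delta)/2\pi$ to $N_>-N_<$. With ${\cal T}=-(1/V+F)^{-1}$, the Kramers--Kronig relations reduce the difference of the equilibrium integrals to
\begin{equation}
\frac1\pi\int_{-\infty}^0d\xi\left({\rm Im}\,{\cal T}\;{\rm Re}\,F'-{\rm Im}\,F\;{\rm Re}\,{\cal T}'\right)=\nu-\frac{\sin2\delta}{2\pi}.
\end{equation}
Hence $N_>-N_<=1$ for every $\delta$, as it must be, since the probe adds one electron.

\end{document}
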